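\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{open}{Open Problem}

\begin{document}

\title[Sharp bounds for automorphism groups]{Sharp asymptotic bounds for automorphism groups of function fields over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a function field $F/\F_q$ of genus $g_F$, let $m_F$ be the largest order of an abelian subgroup of $\Aut(F/\F_q)$, and let $b_F$ be the largest order of a subgroup of order coprime to $q$. Ma and Xing introduced $M_q=\limsup m_F\log_qm_F/g_F$ and $B_q=\limsup b_F/g_F$, and gave the bounds $2\le M_q\le4$ and $2/3\le B_q\le84$. It is now known that $M_q=2$.

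We go beyond this leading term and find the minimal order of $2g_F/m_F$ up to an additive error $o(1)$, for every $q$. We also determine $B_q$ for every $q$ other than $2$, $4$, $9$ and the odd powers of $3$. In particular, $B_q=84$ if and only if $\gcd(q,42)=1$.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite field $\F_q$ of characteristic $p$. The notation $F/\F_q$ stands for a function field of one variable with full constant field $\F_q$. We write $g_F$ for its genus and $\Aut(F/\F_q)$ for its group of $\F_q$-automorphisms. With applications to coding theory and cryptography in view, Ma and Xing \cite{MX} asked how large two kinds of subgroups of $\Aut(F/\F_q)$ can be when $q$ is fixed and the genus grows.

Abelian subgroups are the first kind. Let $m_F$ be their largest order, and put
\[M_q=\limsup_{g_F\to\infty}\frac{m_F\log_qm_F}{g_F}.\]
It is shown in \cite{MX} that $2\le M_q\le4$, and that $M_q\le3$ for odd $q$. Related estimates over a fixed base field are due to Frey, Perret and Stichtenoth \cite{FPS}. Recently Ma, Xing and Xing \cite{MXX} proved $M_q=2$. Thus the minimal order of $2g_F/m_F$ is $(1+o(1))\log_qg_F$. We find the remaining unbounded terms and the constant term. With $\gamma$ denoting Euler's constant, Theorem \ref{thm:A} states that
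\[\liminf_{g_F\to\infty}\Big(\frac{2g_F}{m_F}-\log_qg_F+2\log_q\log_qg_F-\log_q\log_q\log_qg_F\Big)
=\log_q\frac{2\mathrm e^{\gamma}}{q-1}-\frac1{q-1}.\]
The proof sharpens the local and the global inequality of \cite{MXX}, and replaces the use of asymptotically exact families by an estimate that is uniform in the fixed field of the group.

Subgroups of order coprime to $q$ are the second kind. Let $b_F$ be their largest order, and put
\[B_q=\limsup_{g_F\to\infty}\frac{b_F}{g_F}.\]
The Hurwitz bound gives $B_q\le84$, and the lower bound in \cite{MX} is $B_q\ge2/3$. We know of no later improvement. Theorem \ref{thm:B} states that
\begin{equation}\label{eq:B}
B_q=\begin{cases}
84&\text{if $p\ge5$ and $p\ne7$},\\
48&\text{if $p=7$},\\
40&\text{if $q>9$ is a power of $9$},\\
15&\text{if $q$ is a power of $16$},\\
21/2&\text{if $q>4$ is a power of $2$ but not of $16$}.
\end{cases}
\end{equation}

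Groups attaining the Hurwitz bound over an algebraically closed field are well known. They include many groups $\PSL_2(r)$ and $G_2(r)$ \cite{Mac,Mal}. The difficulty is to define infinitely many such curves, together with all of these automorphisms, over one prescribed finite field. Infinite Galois covers without constant field extension occur in work of Ihara \cite{Ih} and of Frey, Kani and V\"olklein \cite{FKV}, and fields of definition of the $\PSL_2$-covers are studied by Clark and Voight \cite{CV}. These covers do not suffice here: if $p$ is a primitive root modulo $7$, a Hurwitz group over $\F_p$ must have an element of order $7$ conjugate to all its nontrivial powers. For such $p$ we use $G_2(r)$, except for Mersenne primes $p$, where we use $\PSL_{14}(r)$.

Our methods leave the following cases unsettled.

\begin{open}
Determine $B_q$ for $q=2,4,9$ and for the odd powers of $3$.
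\end{open}

Section 2 collects the results that we quote. Section 3 treats abelian subgroups, and Section 4 proves \eqref{eq:B}.

\section{Preliminaries}

\subsection{Abelian extensions}
Let $\G\le\Aut(F/\F_q)$ be abelian of order $m$, and let $E=F^{\G}$ have class number $h_E$. For a place $P$ of $E$, let $I_P$ be the inertia group, $e_P=|I_P|$, and $d_P$ the different exponent. The Hurwitz genus formula reads
\begin{equation}\label{eq:hur}
\frac{2g_F-2}{m}=2g_E-2+\sum_P\delta_P,\qquad\text{where }\delta_P=\frac{d_P}{e_P}\deg P.
\end{equation}
By local class field theory, $I_P$ is a quotient of the unit group of the completion at $P$. Let $n_j$ be the number of characters of $I_P$ with conductor exponent at most $j$, and put $Q=q^{\deg P}$. The unit filtration and the conductor--discriminant formula give
\begin{equation}\label{eq:cond}
n_0=1,\qquad n_1\mid Q-1,\qquad n_{j+1}\le Qn_j,\qquad d_P=\sum_{j\ge0}(e_P-n_j).
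\end{equation}

Let $s$ be the order of the kernel of the diagonal map $\F_q^*\to\prod_PI_P$. Then $n_1\le(Q-1)/s$ at every $P$. Since $F/E$ does not extend the constants, the image of $\prod_PI_P\to\G$ has index at most $h_E$. By reciprocity, this map kills the image of $\F_q^*$. Hence
\begin{equation}\label{eq:cft}
m\le\frac{s}{q-1}\,h_E\prod_Pe_P .
\end{equation}
This is \cite[Proposition 3.2]{MXX} without the unbounded auxiliary factor that appears there.

\subsection{Tame covers of the projective line}
Let $U$ be the complement in $\mathbb P^1_{\F_q}$ of a Galois-stable set of three geometric points. Let $\pi$ be its tame fundamental group and $\bar\pi$ the geometric subgroup. Then $\pi=\bar\pi\rtimes\widehat\Z$, where $\widehat\Z$ is generated by a lift $\varphi$ of Frobenius. By \cite[XIII]{SGA}, $\bar\pi$ is topologically generated by inertia generators $x_1,x_2,x_3$ with $x_1x_2x_3=1$. Every triple with product $1$ in a profinite group of order prime to $p$ is the image of $(x_1,x_2,x_3)$ under a continuous homomorphism. Moreover
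\begin{equation}\label{eq:frob}
\varphi x_i\varphi^{-1}\text{ is conjugate in $\bar\pi$ to }x_{i'}^{\,q},
\end{equation}
where $i\mapsto i'$ is the permutation of the three points induced by Frobenius. The points are taken to be rational unless we say otherwise.

A homomorphism from $\pi$ to a finite group $\G$ that is surjective on $\bar\pi$ defines a field $F/\F_q$ with $\G\le\Aut(F/\F_q)$. If $p\nmid|\G|$ and the images of the $x_i$ have orders $e_i$, we call $F$ a \emph{cover of type $(e_1,e_2,e_3)$ over $\F_q$}. It satisfies
\begin{equation}\label{eq:type}
2g_F-2=|\G|\Big(1-\frac1{e_1}-\frac1{e_2}-\frac1{e_3}\Big).
\end{equation}
We write $\Delta(e_1,e_2,e_3)$ for the corresponding triangle group.

The group $\Delta(2,3,7)$ is perfect and has exactly one normal subgroup with quotient $\PSL_2(7)$. The associated curve is the Klein quartic, whose first cohomology is the sum of the two irreducible representations of degree $3$ (see \cite{El}). If $p\nmid42$, uniqueness gives a homomorphism
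\begin{equation}\label{eq:klein}
\kappa:\pi\to\Aut(\PSL_2(7))=\PGL_2(7),\qquad\kappa(\bar\pi)=\PSL_2(7).
\end{equation}
Outer automorphisms interchange the two classes of elements of order $7$. So, by \eqref{eq:frob}, $\kappa(\varphi)$ is inner exactly when $q$ is a square modulo $7$.

\subsection{Triples of matrices}
Let a group $\Gamma$, generated by $A_1,A_2,A_3$ with product $1$, act on a finite-dimensional space $W$. Scott's inequality \cite{Sc} states that
\begin{equation}\label{eq:scott}
\sum_i\dim W^{A_i}\le\dim W+\dim W^\Gamma+\dim(W^*)^\Gamma.
\end{equation}
An absolutely irreducible triple in $\GL_n$ with product $1$ is \emph{rigid} if the dimensions of its three centralizers add up to $n^2+2$. By \eqref{eq:scott}, any triple with product $1$ in the same three conjugacy classes is then simultaneously conjugate to it.

We also use Katz's middle convolution (see \cite[Chapter 6]{Ka2} and \cite{DR}), in the following form. Let $A_1,A_2,A_3\in\GL_n(\C)$, $n\ge2$, be an irreducible triple of semisimple matrices with scalar product $\mu$. Let $a_i\in\C^*$ have multiplicity $m_i\ge0$ as an eigenvalue of $A_i$. Put $\chi=a_1a_2a_3/\mu$ and $d=m_1+m_2+m_3-n$. Suppose that $\chi\ne1$ and that $a_i/\chi$ is not an eigenvalue of $A_i$ for any $i$. Then there is an irreducible triple of semisimple matrices of size $n-d$ with product $\mu/\chi$. Its eigenvalues arise by replacing $a_i$ with $a_i/\chi$, taken with multiplicity $m_i-d$, and keeping the others. The same operation with $a_i/\chi$ in place of $a_i$ restores the original eigenvalues.

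\subsection{Compatible systems}
Let $U$ be as above, and let $\ell\ne p$ be a prime. We quote four results.

\begin{itemize}
\item[(C1)] \cite[VII.5, VII.6]{La} Let $\rho:\pi\to\SL_n(\overline\Q_\ell)$ be continuous and irreducible on $\bar\pi$, with each $\rho(x_i)$ of finite order. The coefficients of the characteristic polynomials of Frobenius elements generate a number field $K_\rho$. For every prime $r\neq p$ and every embedding $\overline\Q\to\overline\Q_r$ there is a \emph{companion} $\pi\to\SL_n(\overline\Q_r)$ with the corresponding characteristic polynomials. It is irreducible on $\bar\pi$, and the $x_i$ act on it with finite order and with the corresponding eigenvalues.
\item[(C2)] \cite{Ch}, \cite[Theorem 1.1]{BGP} Suppose also that the Zariski closure $H$ of $\rho(\bar\pi)$ is connected. Then every companion has geometric monodromy group $H$. For all large $r$, the Nori envelope of the image of $\bar\pi$ in the reduction of an $r$-adic companion is semisimple of the same type as $H$.
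\item[(C3)] \cite[Theorem B]{No} The Nori envelope $N$ of $\Gamma\le\GL_n(\F_r)$ is the algebraic group generated by the one-parameter groups $t\mapsto u^t$, for $u\in\Gamma$ of order $r$. If $r$ is large in terms of $n$, then $\Gamma$ contains all unipotent elements of $N(\F_r)$.
\item[(C4)] \cite{dJ,Ga} If $\ell$ is odd, every continuous representation $\pi\to\GL_n(\F_\ell((u)))$ has finite image on $\bar\pi$.
\end{itemize}
Statement (C4) is de Jong's conjecture. It is due to Gaitsgory, whose paper takes the usual sheaf formalism with $\F_\ell((u))$-coefficients as given. We invoke it directly only in Proposition \ref{prop:G2}.

\section{Sharp asymptotics for abelian subgroups}

\subsection{A local and a global estimate}
For $d\ge1$ put
\[\theta(d)=d\Big(1-\frac1{q^d-1}\Big),\qquad\eta(d)=\log_q(q^d-1)-\theta(d)=\frac d{q^d-1}+\log_q(1-q^{-d}).\]
Both vanish if $q^d=2$. Otherwise both are positive, by strict concavity of the logarithm on $[1,q^d]$. The case $\tau=0$, $t=Q-1$ of the next lemma is \cite[Proposition 3.3]{MXX}. The parameter $\tau$ will account for the fact that only a limited number of places can ramify.

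\begin{lemma}\label{lem:local}
In the notation of \eqref{eq:cond}, let $\tau\ge0$ and $n_1\le t\le Q-1$. Then
\[(1+\tau)\delta_P-\log_qe_P\ge\min\{0,\ (1+\tau)(1-1/t)\deg P-\log_qt\}.\]
\end{lemma}

\begin{proof}
By \eqref{eq:cond} we have $d_P/e_P\ge D(e_P)$, where
\[D(e)=1-\frac1e+\sum_{j\ge0}\max\Big\{0,1-\frac{tQ^j}e\Big\}.\]
Between consecutive terms of the sequence $1,t,tQ,tQ^2,\dots$, the function $f(e)=(1+\tau)D(e)\deg P-\log_qe$ is concave in $\log e$. It is therefore enough to bound $f$ at these terms. We have $f(1)=0$, and
\[D(tQ^j)=j+1-\frac{Q^{-j}}t-\frac{1-Q^{-j}}{Q-1}\ge j+1-\frac1t.\]
Hence $f(tQ^j)\ge(1+\tau)(1-1/t)\deg P-\log_qt$.
\end{proof}

The second lemma is a Mertens formula that is uniform in the field. Put
\[c_q=\frac{\sqrt q-1}{\sqrt q+1},\qquad\Sigma_k=k-1-\log_q\frac{\mathrm e^\gamma k}{q-1}+\frac1{q-1}.\]

\begin{lemma}\label{lem:mertens}
Let $E/\F_q$ have genus $g$. As $k\to\infty$, uniformly in $E$,
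\begin{align}
\log_qh_E+\sum_{\deg P\le k}\eta(\deg P)&\le\Sigma_k+(2-c_q)g+o(g+1),\label{eq:m1}\\
q^{-k}\sum_{\deg P\le k}\theta(\deg P)&=\frac q{q-1}+o(g+1).\label{eq:m2}
\end{align}
For $g=0$, the estimate \eqref{eq:m1} is an equality.
\end{lemma}

\begin{proof}
Write $N_n=\sum_{\deg P\mid n}\deg P=q^n+1-\sum_{i=1}^{2g}\alpha_i^n$, where $|\alpha_i|=\sqrt q$. The places of degree $d$ have total degree $q^d+O((g+1)q^{d/2})$, which gives \eqref{eq:m2}.

Put $w(n)=q^{-n}(1-1/(n\ln q))$, so that $\eta(d)=d\sum_{j\ge1}w(jd)$. The places whose degree is a proper divisor of $n$ have total degree $O((g+1)q^{n/2})$. Therefore
\[\sum_{\deg P\le k}\eta(\deg P)=\sum_{n\le k}N_nw(n)+O((g+1)q^{-k/2}).\]
The estimate for the harmonic series gives $\sum_{n\le k}(q^n+1)w(n)=\Sigma_k+o(1)$. The functional equation gives $\prod_i(1-\alpha_i/q)=q^{-g}h_E$, and so
\[\sum_i\sum_{n\le k}\alpha_i^nw(n)=\sum_i\frac{\alpha_i}{q-\alpha_i}+\log_qh_E-g+O(gq^{-k/2}).\]
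Finally, each $\alpha_i/(q-\alpha_i)$ has real part at least $-1/(\sqrt q+1)$, and $1+2/(\sqrt q+1)=2-c_q$.
\end{proof}

\subsection{Bounds on $m_F$}
For large $m$ define the increasing function
\[\Lambda(m)=\log_q\frac{\mathrm e^\gamma\,m\log_q\log_qm}{(q-1)\log_qm}-\frac1{q-1}.\]

\begin{proposition}\label{prop:ab}
Let $\varepsilon>0$. If $\G\le\Aut(F/\F_q)$ is abelian of order $m\ge m_0(q,\varepsilon)$ and $E=F^{\G}$, then
\[\frac{2g_F-2}m\ge\Lambda(m)+(c_q-\varepsilon)g_E-\varepsilon.\]
\end{proposition}

\begin{proof}
Put $\delta=(2g_F-2)/m$, $L=\log_qm$ and $g=g_E$. For $\tau\ge0$, \eqref{eq:hur} and \eqref{eq:cft} give
\begin{equation}\label{eq:main}
(1+\tau)\delta-L\ge(1+\tau)(2g-2)-\log_qh_E+\log_q\frac{q-1}s+\sum_P\big((1+\tau)\delta_P-\log_qe_P\big).
\end{equation}

Suppose first that $s\ge2$, and take $\tau=0$. By Lemma \ref{lem:local} with $t=(Q-1)/2$, the summand is nonnegative when $\deg P$ exceeds a bound $k_0$ depending only on $q$. By the same lemma with $t=Q-1$, it is always at least $-\eta(\deg P)$. After enlarging $k_0$ in terms of $\varepsilon$, we get $\delta\ge L+(c_q-\varepsilon)g-O_{q,\varepsilon}(1)$ from \eqref{eq:m1}. This suffices, because $L-\Lambda(m)\to\infty$.

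Now suppose that $s=1$. Choose the integer $k$ for which $y=(q-1)Lq^{-k}$ lies in $[1,q)$, and take $\tau=\eta(k)/\theta(k)$. For $q^d>2$ the ratio $\eta(d)/\theta(d)$ is positive, and it is asymptotic to $q^{-d}$. Hence, for large $m$, the number $\tau\theta(d)-\eta(d)$ is nonpositive for $d\le k$ and nonnegative for $d>k$. By Lemma \ref{lem:local} with $t=Q-1$, the sum in \eqref{eq:main} is at least $\sum_{\deg P\le k}(\tau\theta(\deg P)-\eta(\deg P))$. Lemma \ref{lem:mertens} now yields
\[(1+\tau)\delta\ge L-k+\log_q(\mathrm e^\gamma k)+c_qg-o(g+1).\]
Since $\tau\sim q^{-k}$ and $Lq^{-k}$ is bounded, division by $1+\tau$ gives
\[\delta\ge L-(k+Lq^{-k})+\log_q(\mathrm e^\gamma k)+c_qg-o(g+1).\]
By convexity in $y\in[1,q]$,
\[k+Lq^{-k}=\log_q((q-1)L)+\frac y{q-1}-\log_qy\le\log_q((q-1)L)+\frac1{q-1}.\]
As $k\sim\log_qL$, the proposition follows.
\end{proof}

\begin{example}\label{ex:cyc}
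Let $F$ be the cyclotomic function field over $E=\F_q(x)$ whose modulus is the product of all monic irreducible polynomials of degree at most $k$. Each place $P$ of degree at most $k$, including the infinite one, has ramification index $q^{\deg P}-1$. No other place ramifies, and $m=[F:E]=(q-1)^{-1}\prod_{\deg P\le k}(q^{\deg P}-1)$. By Lemma \ref{lem:mertens},
\[\frac{2g_F-2}m-\log_qm=-2+\log_q(q-1)-\Sigma_k+o(1),\qquad(q-1)\log_qm\sim q^{k+1}.\]
Thus $(2g_F-2)/m=\Lambda(m)+o(1)$.
\end{example}

\begin{theorem}\label{thm:A}
For every prime power $q$,
\[\liminf_{g_F\to\infty}\Big(\frac{2g_F}{m_F}-\log_qg_F+2\log_q\log_qg_F-\log_q\log_q\log_qg_F\Big)
=\log_q\frac{2\mathrm e^{\gamma}}{q-1}-\frac1{q-1}.\]
\end{theorem}

\begin{proof}
Put $m^*=2g_F/\log_qg_F$. The assertion is equivalent to $\liminf(2g_F/m_F-\Lambda(m^*))=0$. If $m_F\le m^*$, then $2g_F/m_F\ge\log_qg_F\ge\Lambda(m^*)$ for large $g_F$. If $m_F>m^*$, Proposition \ref{prop:ab} gives $2g_F/m_F\ge\Lambda(m^*)-o(1)$. In Example \ref{ex:cyc} we have $m_F\ge m\sim m^*$, so $2g_F/m_F\le\Lambda(m^*)+o(1)$.
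\end{proof}

\section{Sharp asymptotics for subgroups of order coprime to $q$}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
Let $g_F\ge2$. Then $b_F/(g_F-1)$ is at most $84$. It is at most $48$, $40$, $15$ for $p=7,3,2$, respectively. It is at most $21/2$ if $p=2$ and $q$ is not a power of $16$.
\end{lemma}

\begin{proof}
If $p\nmid|\G|$ and $E=F^\G$, then $(2g_F-2)/|\G|=2g_E-2+\sum(1-1/e_i)$, summed over the geometric branch points, and $p\nmid e_i$. The three least positive values of this expression are $1/42$, $1/24$, $1/20$. They occur for the types $(2,3,7)$, $(2,3,8)$, $(2,4,5)$. When all $e_i$ are odd, the two least values are $2/15$ and $4/21$, for the types $(3,3,5)$ and $(3,3,7)$.

For type $(3,3,5)$ the branch point of index $5$ is rational. A Frobenius element of $\G$ above it acts on the inertia group by the $q$-th power map. If $|\G|$ is odd, this forces $q\equiv1\pmod5$.
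\end{proof}

\subsection{Constructions from rigid triples}
In this subsection and the next, the ground field is $\F_p$. The first lemma turns a single representation into infinitely many covers.

\begin{lemma}\label{lem:covers}
Let $\rho$ be as in {\rm(C1)}, with $n\ge 2$, and let $e_i$ be the order of $\rho(x_i)$ in $\PGL_n$. Let $H$ be the Zariski closure of $\rho(\bar\pi)$, and let $a\in\Gal(K_\rho(\zeta_p)/K_\rho)\subseteq\F_p^*$. Suppose that either
\begin{itemize}
\item[\rm(i)] $H=\SL_n$ and $a$ has order greater than $n$, or
\item[\rm(ii)] $n=7$, $H=G_2$ and $a^6\ne1$.
\end{itemize}
Then for infinitely many primes $r$ there is a cover of type $(e_1,e_2,e_3)$ over $\F_p$ with group $\PSL_n(r)$ or $G_2(r)$, respectively.
\end{lemma}

\begin{proof}
By Chebotarev's theorem, $K_\rho$ has infinitely many primes whose norm is a prime number $r\equiv a\pmod p$. Take a large one, and reduce the corresponding companion. By (C2), the Nori envelope $N$ of the image of $\bar\pi$ is $\SL_n$ or $G_2$. In particular the reduction is absolutely irreducible. Its traces lie in $\F_r$, so we may conjugate it into $\SL_n(\F_r)$.

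The group $N(\F_r)$ is generated by unipotent elements, so by (C3) it lies in the image of $\bar\pi$. The image of $\pi$ normalizes $N$, and the normalizer of $G_2$ in $\GL_7$ is the direct product of $G_2$ and the scalars. In both cases, therefore, $\pi$ and $\bar\pi$ have the same image in $\PGL_n(\F_r)$, namely $\PSL_n(r)$ or $G_2(r)$. Its order is prime to $p$ by the hypothesis on $a$; recall that $|G_2(r)|=r^6(r^6-1)(r^2-1)$. For large $r$, the $x_i$ keep their projective orders by (C1).
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(A_1,A_2,A_3)$ be a rigid triple generating a Zariski dense subgroup of $\SL_n(\C)$, $n\ge2$. Suppose that the $A_i$ have finite orders prime to $p$, that $A_{i'}^{\,p}$ is conjugate to $A_i$ for each $i$, and that $(p-1)/\gcd(n,p-1)>n$. Let $e_i$ be the projective order of $A_i$. Then for infinitely many primes $r$ there is a cover of type $(e_1,e_2,e_3)$ over $\F_p$ with group $\PSL_n(r)$.
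\end{lemma}

\begin{proof}
Let $M$ be the least common multiple of $n$ and the orders of the $A_i$. It is prime to $p$. By rigidity, all traces of the group generated by the $A_i$ lie in $\Q(\zeta_M)$, so the $A_i$ generate a central simple algebra over this field. Hence the triple can be realized in $\SL_n(\Z_\ell)$ for almost all primes $\ell\equiv1\pmod M$. Choose such an $\ell$ that is a primitive root modulo $p$. As $n<p-1$, the group $\SL_n(\Z_\ell)$ has order prime to $p$. The triple therefore defines a representation $\rho$ of $\bar\pi$.

By \eqref{eq:frob} and rigidity, there is $B\in\SL_n(\overline\Q_\ell)$ with $\rho(\varphi x\varphi^{-1})=B\rho(x)B^{-1}$ for all $x\in\bar\pi$. The powers of $B$ are bounded, since $B$ normalizes a compact irreducible group. Thus $\varphi\mapsto B$ extends $\rho$ continuously to $\pi$.

Choose $\sigma\in\Gal(\overline\Q/\Q(\zeta_M))$ acting on $\zeta_p$ by a primitive root. The $\ell$-adic companion $\rho^\sigma$ has the same local conjugacy classes as $\rho$. By rigidity it is the twist of $\rho$ by a character of $\pi/\bar\pi$. Comparing determinants, this character takes values in the $n$-th roots of unity, which $\sigma$ fixes. Hence $\sigma^n$ fixes $K_\rho$. It acts on $\zeta_p$ with order $(p-1)/\gcd(n,p-1)$, so Lemma \ref{lem:covers}(i) applies.
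\end{proof}

\begin{proposition}\label{prop:rank2}
If $p\ge5$ and $p\equiv1,2,4,6\pmod7$, there are covers of type $(2,3,7)$ over $\F_p$ of unbounded degree. There are covers of type $(2,3,8)$ over $\F_7$ of unbounded degree.
\end{proposition}

\begin{proof}
For any $t_1,t_2,t_3$ there is a triple in $\SL_2(\C)$ with product $1$ and these traces. It is irreducible, hence rigid, if $t_1^2+t_2^2+t_3^2-t_1t_2t_3\ne4$. Put $\xi_j=2\cos(2\pi j/7)$. The condition holds for
\[(0,1,\xi_1),\qquad(-\xi_1,-\xi_2,-\xi_3),\qquad(1,1,\sqrt2),\]
where the projective orders are $(2,3,7)$, $(7,7,7)$ and $(3,3,4)$. Each projective image is generated by elements of odd order and contains an element of order $4$ or $7$. So it does not normalize a torus and is not $A_4$, $S_4$ or $A_5$. All three triples are therefore Zariski dense. Also $(p-1)/2>2$ for the primes in question.

If $p\equiv\pm1\pmod7$, apply Lemma \ref{lem:rigid} to the first triple.

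Let $p\equiv2,4\pmod7$. By \eqref{eq:klein}, the Klein quartic gives a cover $Y/X$ of type $(2,3,7)$ over $\F_p$. The fixed field $Z$ of a subgroup of order $7$ is rational, and $Y/Z$ has three geometric branch points. None is rational, since $p\not\equiv1\pmod7$. So Frobenius permutes them cyclically. The $p$-th power map also permutes the three classes of the second triple cyclically, and we order its traces so that $A_{i'}^{\,p}$ is conjugate to $A_i$. Lemma \ref{lem:rigid} gives covers $W/Z$ of type $(7,7,7)$ with group $\PSL_2(r)$, branched at these points. By Abhyankar's lemma $WY/Y$ is unramified, and its group is again $\PSL_2(r)$. The Galois closure $F$ of $WY/X$ is then unramified over $Y$, and $\Gal(F/Y)$ is a direct power of $\PSL_2(r)$. This group is perfect, so $F$ has no new constants. Thus $F/X$ is a cover of type $(2,3,7)$.

For $p=7$, apply Lemma \ref{lem:rigid} to the third triple over $\F_7(z)$, with branch points $1,-1,\infty$. By the same argument, the Galois closures over $\F_7(z^2)$ have no new constants and have degree prime to $7$. Their indices at $z^2=0,1,\infty$ are $2,3,8$.
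\end{proof}

\begin{proposition}\label{prop:rank14}
If $p\ge31$, $p\equiv1\pmod3$ and $p\not\equiv1\pmod7$, there are covers of type $(2,3,7)$ over $\F_p$ of unbounded degree.
\end{proposition}

\begin{proof}
In the table, an entry $j$ other than $n$ stands for $\exp(2\pi ij/42)$, and exponents denote multiplicities. Each row arises from the one above it by middle convolution with the listed $(a_1,a_2,a_3)$.
\[\small\begin{array}{c|c|l|l|l|l}
n&\mu&A_1&A_2&A_3&(a_1,a_2,a_3)\\\hline
14&0&21^8,0^6&14^6,0^5,28^3&(0,6,12,18,24,30,36)^2&21,14,6\\
12&1&22^6,0^6&15^4,0^5,28^3&(0,12,18,24,30,36)^2&0,0,0\\
11&2&22^6,1^5&15^4,1^4,28^3&1,(12,18,24,30,36)^2&22,15,12\\
10&39&17^5,1^5&10^3,1^4,28^3&1,7,(18,24,30,36)^2&1,1,18\\
9&16&17^5,20^4&10^3,20^3,28^3&1,7,37,(24,30,36)^2&17,10,24\\
8&23&24^4,20^4&17^2,20^3,28^3&1,7,31,37,(30,36)^2&20,20,30\\
7&18&24^4,15^3&17^2,15^2,28^3&1,7,25,31,37,36^2&24,28,36\\
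5&32&38^2,15^3&17^2,15^2,0&1,7,25,31,37&15,15,1\\
4&33&38^2,16^2&17^2,16,0&7,25,31,37&16,17,7\\
3&26&38^2,9&10,16,0&25,31,37&38,0,25\\
2&31&1,9&10,16&31,37&
\end{array}\]
The last row satisfies the determinant condition, so it is realized by a triple. That triple is irreducible, because no product of three eigenvalues, one from each matrix, equals $\mu$. Reading upwards, we obtain an irreducible representation $V$ of $\Delta=\Delta(2,3,7)$ realizing the first row. It is rigid, since $100+70+28=14^2+2$. We claim that its Zariski closure $H$ is $\SL_{14}$.

First, $H$ is infinite. Otherwise it acts on a compact Riemann surface with quotient of type $(e_1,e_2,e_3)=(2,3,7)$. Let $N_{ij}$ be the multiplicity of $\exp(2\pi\sqrt{-1}\,j/e_i)$ in $A_i$. By the Chevalley--Weil formula \cite{CW}, $V$ or its dual occurs in the space of holomorphic quadratic differentials with multiplicity
\[3\dim V-\sum_i\sum_{j=2}^{e_i+1}\frac{jN_{ij}}{e_i}=42-18-15-10=-1,\]
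which is absurd.

Second, $V$ is primitive. Suppose that $\Delta$ permutes $k>1$ direct summands transitively. As $\Delta$ is perfect, $k$ is $7$ or $14$. If $A_2$ has $c$ cycles of length $3$ on the summands, the Riemann--Hurwitz formula gives $2k-2\le k/2+2c+6k/7$. So $c\ge2$ or $c\ge4$, respectively. Then every cube root of unity occurs at least four times in $A_2$, which is false.

Third, $H$ preserves no decomposition $V=\C^2\otimes\C^7$. Indeed, $\Delta\to\PGL_2$ would be nontrivial, so $A_1$ would map to an involution and have trace $0$. Its trace is $-2$.

By Clifford theory, these three facts show that $H^\circ$ is almost simple and irreducible. Its type is then one of $A_1$, $B_2$, $G_2$, $C_3$, $C_7$, $D_7$, $A_{13}$. In all cases but the last, $H^\circ$ preserves a nondegenerate bilinear form, unique up to scalars. The perfect group $\Delta$ would preserve it too. This is impossible, because the trace of the matrix $A_2$ is not real. The claim follows.

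Each $A_i^{\,p}$ is conjugate to $A_i$, and $(p-1)/\gcd(14,p-1)=(p-1)/2>14$. So Lemma \ref{lem:rigid} applies.
\end{proof}

\subsection{A construction from the Klein quartic}
We now use a triple that is not rigid. It lies in the two-parameter family of seven-dimensional representations of $\Delta(2,3,7)$ studied in \cite{PR}. The idea of looking for fixed points of Frobenius on a deformation space comes from de Jong \cite{dJ} and Drinfeld \cite{Dr}. Here we must also control the coefficient field of the fixed point, in order to keep the group orders prime to $p$.

\begin{proposition}\label{prop:G2}
Let $p\ge5$ and $p\equiv3,5\pmod7$, and suppose that $p+1$ has an odd prime factor $\ell$. Then there are covers of type $(2,3,7)$ over $\F_p$ with group $G_2(r)$ for infinitely many primes $r$.
\end{proposition}

\begin{proof}
Note that $\ell\ne7$ and that $\kappa(\varphi)$ is outer. Put $G=\PSL_2(7)$. Let $V$ be the lattice of $\Z_\ell$-valued functions with sum zero on $\mathbb P^1(\F_7)$, and let $\rho_0:\pi\to\GL(V)$ be the action through $\kappa$. The $G$-module $V/\ell V$ is absolutely irreducible. The matrices $\rho_0(x_i)$ have traces $-1,1,0$, and their centralizers have dimensions $25,17,7$. These centralizers are smooth over $\Z_\ell$. This is clear unless $\ell=3$ and $i=2$, and in that case $V$ is the permutation module $\Z_3[C_3]^2\oplus\Z_3$.

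\emph{Step 1: the deformation ring.}
Consider the deformations of the $\bar\pi$-module $V/\ell V$ in which each $x_i$ acts by a conjugate of $\rho_0(x_i)$. Any lifted triple over an Artinian ring generates an extension of $G$ by an $\ell$-group, which has order prime to $p$. So these deformations are simply the triples with product $1$ in three formal conjugacy classes, modulo conjugation.

The classes are smooth of dimensions $24,32,42$. The product map to $\SL_7$ is smooth at the given triple: under the trace form, the orthogonal complement of the image of its differential is the common centralizer, which consists of scalars. The formal group of $\PGL_7$ acts freely. Since $98-48-48=2$, the deformation ring is $R=\Z_\ell[[u,v]]$, and we may assume that $\rho_0$ is the point $u=v=0$. The ring $R$ is topologically generated by traces \cite{Ca}.

\emph{Step 2: the action of Frobenius.}
By \eqref{eq:frob}, the rule $\rho\mapsto\rho_0(\varphi)^{-1}\rho(\varphi\,\cdot\,\varphi^{-1})\rho_0(\varphi)$ preserves the local conditions. It defines an endomorphism $\Phi$ of $R$ fixing the point $\rho_0$. After tensoring with $\Q_\ell$, the tangent space at this point is
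\[\big(H^1(\overline Y,\Q_\ell)\otimes\operatorname{End}V\big)^G,\]
where $\overline Y$ is the Klein quartic over $\overline\F_p$, and $\Phi$ acts on it as Frobenius or its inverse. As $\kappa(\varphi)$ is outer, Frobenius interchanges the two constituents of $H^1(\overline Y,\overline\Q_\ell)$. So the trace of $\Phi$ on the tangent space is $0$. The cup product and the trace form give a nondegenerate alternating pairing with values in $\Q_\ell(-1)$, so the determinant is $p^{\pm1}$.

The eigenvalues are thus $\pm\alpha$, where $\alpha^2=-p^{\pm1}\equiv1\pmod\ell$. Choose the sign so that $\alpha\equiv1\pmod\ell$. Then $\alpha\in\Z_\ell$ and $v_\ell(\alpha-1)=v_\ell(p+1)$. After a linear change of coordinates,
\[\Phi(u)\equiv\alpha u,\qquad\Phi(v)\equiv-\alpha v\pmod{(u,v)^2}.\]
Since $\alpha+1$ is a unit, the equation $\Phi(v)=v$ expresses $v$ as an element of $u^2\Z_\ell[[u]]$. Therefore
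\[R_\Phi:=R/(\Phi(u)-u,\Phi(v)-v)\cong\Z_\ell[[u]]/(u\,h(u)),\qquad h(0)=\alpha-1.\]
Over $R_\Phi$, the universal deformation extends to $\pi$, with $\varphi$ acting by a lift of $\rho_0(\varphi)\bmod\ell$.

\emph{Step 3: a second fixed point.}
If $\ell$ divided $h$, we would obtain a representation $\pi\to\GL_7(\F_\ell[[u]])$ whose traces on $\bar\pi$ topologically generate $\F_\ell[[u]]$. This contradicts (C4). As $h(0)$ is a nonzero nonunit, Weierstrass preparation gives a root $t\ne0$ of $h$ of positive valuation. Let $\ell^f$ be the size of the residue field of $K=\Q_\ell(t)$. The norm of $t$ divides $h(0)$, so
\begin{equation}\label{eq:res}
\ell^f\mid p+1.
\end{equation}
Specializing at $t$ gives $\rho:\pi\to\GL_7(\cO_K)$. Since $\det\rho(\varphi)$ reduces to $\pm1$ and $\ell\ne7$, we may scale $\rho(\varphi)$ by a unit of $K$ so that $\det\rho=1$.

\emph{Step 4: the monodromy group.}
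Let $H$ be the Zariski closure of $\rho(\bar\pi)$. It is irreducible. Suppose that it is finite, and let $N$ be the kernel of the reduction map $H\to G$, an $\ell$-group. If $N=1$, then $\rho|_{\bar\pi}$ is the unique irreducible representation of $G$ of degree $7$. It then has the same traces as $\rho_0$, contrary to $t\ne0$. If $N\ne1$, then $N$ is not scalar, because $\det\rho=1$ and $\ell\neq7$. By Clifford's theorem $\rho|_N$ is a sum of seven distinct characters. The group $\pi$ permutes them, and $\bar\pi$ acts transitively through $G$. But $G$ is its own normalizer in $S_7$, so $\kappa(\varphi)$ would be inner. Thus $H$ is infinite.

By \cite[1.3.9]{De}, $H^\circ$ is semisimple. It is irreducible because $7$ is prime. Hence it is $\PGL_2$, $G_2$, $\mathrm{SO}_7$ or $\SL_7$ \cite[Theorem 1.6]{Ka1}. In each case the normalizer in $\GL_7$ is generated by $H^\circ$ and the scalars. Since $\Delta(2,3,7)$ is perfect, $H=H^\circ$. The case $\PGL_2$ is excluded by \eqref{eq:frob}, as an element of order $7$ in $\PGL_2$ is not conjugate to its $p$-th power. On the third exterior power, of dimension $35$, the $x_i$ have traces $3,2,0$ and fixed spaces of dimensions $19,13,5$. By \eqref{eq:scott}, $H$ fixes a nonzero vector in this space or its dual. This excludes $\mathrm{SO}_7$ and $\SL_7$. So $H=G_2$.

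\emph{Step 5: conclusion.}
Put $a=\ell^f$. Since $K_\rho\subseteq K$, the class of $a$ lies in $\Gal(K_\rho(\zeta_p)/K_\rho)$. By \eqref{eq:res}, $p+1=ab$ with $a\ge3$ and $b\ge2$. In particular $a\not\equiv\pm1\pmod p$. If $a^6\equiv1$, it follows that $a+b\equiv a+a^{-1}\equiv\pm1\pmod p$. For $p=5$ we have $a+b=5$. For $p>7$ we have $1<a+b\le(p+1)/2+2<p-1$. So $a^6\not\equiv1$, and Lemma \ref{lem:covers}(ii) applies.
\end{proof}

\subsection{Constructions of towers in characteristics $2$ and $3$}

\begin{proposition}\label{prop:arith}
There are covers of unbounded degree of type $(3,3,5)$ over $\F_{16}$, of type $(2,4,5)$ over $\F_{81}$, and of type $(3,3,7)$ over $\F_8$.
\end{proposition}

\begin{proof}
In each case we embed the triangle group densely in a profinite group $\Gamma$ of order prime to $p$, and show that the resulting surjection $\rho:\bar\pi\to\Gamma$ extends to $\pi$. The sufficiently large finite quotients of $\Gamma$ then give the covers.

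By Takeuchi \cite{Ta}, $\Delta(3,3,5)$ and $\Delta(2,5,5)$ are the groups of norm one units, modulo $\pm1$, of maximal orders in quaternion algebras $A$ over $K=\Q(\sqrt5)$. The only finite ramified prime is $v=\sqrt5$ or $v=2$, respectively. The group $\Delta(2,4,5)\subset A^*/K^*$ contains $\Delta(2,5,5)$. Let $\Gamma$ be the closure of $\Delta(3,3,5)$ or $\Delta(2,4,5)$ in $A_v^*/K_v^*$. By strong approximation it contains $A_v^1/\{\pm1\}$. In the first case $\Gamma$ is a pro-$\{3,5\}$ group, and in the second a pro-$\{2,5\}$ group.

Work first over $\F_4$ or $\F_9$, respectively, so that $q\equiv\pm1\pmod{e_i}$ for each $i$. The triples $\rho(x_i)$ and $\rho(\varphi x_i\varphi^{-1})$ have lifts to $\SL_2(\overline K_v)$ with product $1$ and equal traces. In the first case, use the lift of the odd order group $\Gamma$. In the second, the first trace is zero, so the signs of the other two can be chosen freely. The triples are therefore conjugate by a unique element $b$ of $\PGL_2(\overline K_v)$, and uniqueness gives $b\in A_v^*/K_v^*$. Now $b^2$ is represented by $b^2/\operatorname{Nrd}(b)\in A_v^1$. Hence $\varphi^2\mapsto b^2\in\Gamma$ extends $\rho$ over $\F_{16}$ or $\F_{81}$.

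For the last case let $K=\Q(\cos(2\pi/7))$ and $v\mid7$. By \cite{Ta} and strong approximation, $\Delta(2,3,7)$ is dense in $\PSL_2(\cO_v)$. The inverse image of a Borel subgroup of $\PSL_2(7)$ is $\Delta(3,3,7)$. Its closure $\Gamma$ is an Iwahori subgroup, an extension of $C_3$ by a pro-$7$ group. Choose $U$ over $\F_8$ so that Frobenius interchanges the first two points. As in the first case, $\varphi$ acts on $\Gamma$ as conjugation by some $b\in\PGL_2(K_v)$.

Since $8\equiv1\pmod7$, after multiplying $b$ by an element of $\Gamma$ we may assume that it centralizes $\rho(x_3)$. Then $b\in K_v(\zeta_7)^*/K_v^*$. Also $b$ acts trivially on the quotient $C_3$, in which $x_2^8=x_1$. The elements of the normalizer of $\Gamma$ with determinant of odd valuation invert $C_3$. So $b$ is represented by a unit of the ramified quadratic extension $K_v(\zeta_7)$. The norm of such a unit is a square. Thus $b$ lies in $\PSL_2(K_v)$ and normalizes $\Gamma$, which gives $b\in\Gamma$.
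\end{proof}

The remaining fields are reached by an equivariant form of the class field tower argument.

\begin{lemma}\label{lem:tower}
Let $\G\le\Aut(Y/\F_q)$ have order prime to $p$, where $g_Y\ge2$, and let $\ell\nmid2p|\G|$ be a prime. Let $W$ be the $\G$-module of homomorphisms from the degree zero class group of $Y$ to $\F_\ell$. Suppose that $\dim W\ge5$, or that $\dim W=3$ and $\bigwedge^2W$ has no constituent in common with $W\oplus\F_\ell$. Then $B_q\ge|\G|/(g_Y-1)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the Galois group of the maximal unramified pro-$\ell$ extension of $Y$. By the Schur--Zassenhaus theorem, $\G$ acts on $\Pi$. The degree map $\Pi\to\Z_\ell$ is $\G$-invariant, so by coprime action some element of degree $1$ is fixed by $\G$. Let $N$ be the closed normal subgroup that it generates, and put $\Gamma=\Pi/N$. The extension of $Y$ with group $\Gamma$ is unramified, is Galois over $Y^\G$, and has no new constants. It suffices to prove that $\Gamma$ is infinite.

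Take cohomology with coefficients in $\F_\ell$. The space $H^1(N)^\Pi$ is spanned by the restriction of the degree character. The five-term exact sequence therefore gives $H^1(\Gamma)\cong W$ and $H^2(\Gamma)\hookrightarrow H^2(\Pi)$. The latter group embeds in the \'etale $H^2$ of the curve. By the Hochschild--Serre sequence, this \'etale group has the constituents of $W$ and at most one further constituent, which is trivial. So $\Gamma$ has $d=\dim W$ generators and at most $d+1$ relations.

By the Golod--Shafarevich inequality \cite[Chapter 7]{Ko}, a finite $\ell$-group with $d$ generators has more than $d^2/4$ relations, and more than $4d^3/27$ if all relations lie in the third Zassenhaus subgroup. The first bound settles the case $d\ge5$. If $d=3$, the hypothesis forces the cup product $\bigwedge^2W\to H^2(\Gamma)$ to vanish. So the second bound applies, and a finite $\Gamma$ would need more than four relations.
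\end{proof}

\begin{proposition}\label{prop:cft}
We have $B_{2^a}\ge21/2$ for every prime $a\ge5$, and $B_{9^a}\ge40$ for every prime $a\ge3$.
\end{proposition}

\begin{proof}
Over $\F_2$ take the model
\[x^4+y^4+z^4+x^2y^2+y^2z^2+z^2x^2+xyz(x+y+z)=0\]
of the Klein quartic, which is invariant under $\GL_3(\F_2)$ and has $L$-polynomial $(1-T+2T^2)^3$ (see \cite{El}). Let $\G$ be a subgroup of order $21$. For $\ell\nmid42$, the $\ell$-torsion of the Jacobian becomes $V_3\oplus V_3^*$ over $\overline\F_\ell$, where $V_3$ is irreducible and $\bigwedge^2V_3=V_3^*\not\cong V_3$. So Lemma \ref{lem:tower} applies over $\F_{2^a}$ whenever such an $\ell$ divides the class number.

Over $\F_9$ take a dihedral subgroup $D$ of order $10$ in $\PSL_2(9)$. It has an orbit $S$ of five rational points on the line. Consider the square classes in $\F_9(x)^*$ with even valuation outside $S$. As a module for $C_5\subset D$, they form the direct sum of the constant classes and a four-dimensional irreducible module, which is $D$-stable. Adjoining the square roots of the latter gives a field $Y/\F_9$ of genus $5$ with a group $\G$ of order $160$. The four-element subsets of $S$ give five conjugate elliptic subfields, and the Jacobian is isogenous to their product by an isogeny of $2$-power degree. So Lemma \ref{lem:tower} applies over $\F_{9^a}$ whenever a prime $\ell\nmid30$ divides the class number. The elliptic curves have rational $2$-torsion, so their trace of Frobenius $t$ is $\pm2$ or $\pm6$.

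Let $\alpha$ be a root of $T^2-T+2$ or of $T^2-tT+9$, respectively. The integer $n_a=|(\alpha^a-1)/(\alpha-1)|^2$ exceeds $1$ and divides the class number in question. Let $a\ge5$, and let $\ell$ be a prime factor of $n_a$. Since $|\alpha-1|^2\in\{2,4,8,12,16\}$ is prime to $a$, the element $\alpha$ has order exactly $a$ modulo some prime above $\ell$. Then $a\mid\ell^2-1$, so $\ell>7$. Finally, over $\F_9$ we have $n_3=t^2+10t+73\in\{49,57,97,169\}$, which always has a prime factor greater than $5$.
\end{proof}

\subsection{The value of $B_q$}

\begin{theorem}\label{thm:B}
Let $q$ be a prime power other than $2$, $4$, $9$ and the odd powers of $3$. Then $B_q$ is given by \eqref{eq:B}. Moreover, $b_F\le B_q(g_F-1)$ for every $F/\F_q$ with $g_F\ge2$, and equality holds for fields of arbitrarily large genus.
\end{theorem}

\begin{proof}
The upper bounds are Lemma \ref{lem:upper}. A constant field extension preserves the genus and the group, so it suffices to attain each bound over a subfield of $\F_q$.

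Let $p\ge5$. In view of \eqref{eq:type}, Proposition \ref{prop:rank2} settles every $p\not\equiv3,5\pmod7$. Proposition \ref{prop:G2} settles the other primes unless $p=2^k-1$. In that case $k$ is odd and at least $5$, so $p\ge31$ and $p\equiv1\pmod3$. Proposition \ref{prop:rank14} then applies.

If $q$ is a power of $16$, use Proposition \ref{prop:arith}. For any other power $q>4$ of $2$, the field $\F_q$ contains $\F_{2^a}$ for an odd prime $a$. For a power $q>9$ of $9$, it contains $\F_{9^a}$ for a prime $a$. These subfields are covered by Propositions \ref{prop:arith} and \ref{prop:cft}. The towers in Lemma \ref{lem:tower} are unramified, so they too attain the bound exactly.
\end{proof}

\end{document}
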